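\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\E{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\ind{{\mathbb I}}
\def\reals{{\mathbb R}}
\def\bR{{\boldsymbol R}}
\def\br{{\boldsymbol r}}
\def\FDR{{\rm FDR}}
\def\sFDR{{\rm sFDR}}

\title{Online Control of False Discovery Rate\\ by Induction on the Last Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online multiple testing, each hypothesis in a stream is accepted or rejected before the next one is seen. Javanmard and Montanari~\cite{JM18} showed that every monotone generalized alpha investing rule controls the false discovery rate (FDR), if the null $p$-values are independent of each other and of the non-null ones. Their proof and its successors rest on a lemma that describes how a single $p$-value affects the whole future of the procedure.

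We give a proof that needs no such lemma. It replaces the reciprocal of the number of discoveries by an arbitrary non-increasing weight, and removes the last hypothesis by induction. Beyond the two-line supermartingale computation that gives control of the marginal FDR, the induction step is one pointwise inequality. We recover the theorem under its original assumptions and with its original constant, along with the bound on the smoothed FDR and the later guarantee for GAI++ rules.
\end{abstract}

\section{Introduction}

Suppose that null hypotheses $H_1,H_2,\dots$ are tested one after another, and that the level of each test may depend only on the decisions already taken. Let $R(n)$ count the rejections among the first $n$ tests, and $V(n)$ the rejections of true nulls. Following Benjamini and Hochberg~\cite{BH95}, one would like to keep the false discovery rate
\begin{align}
\FDR(n)\equiv \E\Big\{\frac{V(n)}{R(n)\vee 1}\Big\}
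\end{align}
below a given level $\alpha$, for every $n$.

The alpha investing rules of Foster and Stine~\cite{FS08}, generalized by Aharoni and Rosset~\cite{AR14}, pay for each test out of a budget that is replenished by discoveries. These authors controlled the marginal FDR (mFDR), namely the ratio $\E V(n)/(\E R(n)+\eta)$. The reason is short: a certain process $X(n)$, which compares false discoveries to money spent, is a supermartingale, and so $\E X(n)\le 0$.

Control of the FDR itself is the main theorem of Javanmard and Montanari~\cite[Theorem 3.1]{JM18}. It concerns \emph{monotone} rules, for which additional discoveries never lower a later test level. Here one needs $\E\{X(n)/(R(n)\vee 1)\}\le 0$. The obstacle is that the $j$-th increment of $X$ is now divided by a quantity that depends on the future, and the future depends on the $j$-th decision. The established remedy is to run the procedure a second time with the $j$-th $p$-value set to zero, and to compare the two runs.

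Our starting point is that the last hypothesis has no future. Moreover, once its $p$-value is fixed, the last decision of a monotone rule is a non-decreasing function of the earlier decisions, so it can be absorbed into the denominator. This leaves a problem of the same kind with one hypothesis fewer.

\subsection{Contributions}

{\bf A proof by one induction.} We prove that $\E\{X(n)\,g(R_1,\dots,R_n)\}\le 0$ for every non-negative, non-increasing function $g$ of the decisions. The theorem of~\cite{JM18} is the case $g=1/(R(n)\vee 1)$. The complete argument is in Appendix~\ref{app:main}. It involves a single run of the rule and invokes no outside result.

\medskip
\noindent{\bf Full strength.} The proof covers all monotone generalized alpha investing rules, conservative null $p$-values, and arbitrary dependence among the non-null $p$-values. Without further work it gives the smoothed FDR bound of~\cite{JM18} and the improvement of~\cite{RYWJ17}. These guarantees are known, and the contribution is the proof.

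\subsection{Further related work}\label{sec:related}

\noindent\emph{Leave-one-out proofs.} The closest work, and the simplest treatment of the whole class of rules that we know of, is that of~\cite{JM18} and of Ramdas, Yang, Wainwright and Jordan~\cite{RYWJ17}. Both rely on a \emph{super-uniformity lemma}, proved by the second run described above. General monotone functions of the decisions already appear in \cite[Lemma 1]{RYWJ17}; what is different here is their use as an induction hypothesis. Variants of the lemma, proved in the same way, underlie \cite{RZWJ18,TR19,ZRJ21}. Section~\ref{sec:comparison} compares the two arguments.

\smallskip
\noindent\emph{Positive dependence.} Fisher~\cite{Fis24} treats LORD++ and SAFFRON under a conditional form of positive regression dependence, by showing that a null rejection is negatively correlated with $1/(R(n)\vee 1)$. He assumes that $R(n)$ is non-increasing in every $p$-value. To verify this for a monotone rule is again to compare two runs.

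\smallskip
\noindent\emph{Rules with a constraint on the levels.} The bookkeeping simplifies if $\sum_{j\le n}\alpha_j\le\alpha\,(R(n)\vee1)$, where $\alpha_j$ are the test levels, but the super-uniformity lemma is still used \cite[Theorem 2]{RYWJ17}. Under the stronger constraint $\sum_j\alpha_j/(R(j-1)+1)\le\alpha$, the future can be ignored altogether; see for instance~\cite{ZWRZ25}. Monotone generalized alpha investing rules need not satisfy either constraint (Example~\ref{ex:AI}).

\smallskip
\noindent\emph{Correlation inequalities.} The device of proving an inequality for all monotone functions at once, by removing one coordinate at a time, is borrowed from the textbook proof of Harris's inequality~\cite{Har60}. We do not use that inequality, and $X(n)$ need not be monotone.

\subsection{Notations}

We keep the notation of~\cite{JM18}. The indicators of a rejection and of a false rejection at step $j$ are $R_j$ and $V_j$, and $\bR_1^n=(R_1,\dots,R_n)$. Functions on $\{0,1\}^n$ are called non-increasing or non-decreasing with reference to the coordinatewise order. The set of true nulls and the law of the $p$-values are arbitrary but fixed, so our bounds also hold for the supremum over these parameters.

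\section{Generalized alpha investing}

Fix constants $w_0\ge 0$ and $b_0>0$. A rule consists of test levels $\alpha_j$, pay-outs $\varphi_j$ and pay-offs $\psi_j$, each a non-negative function of $\bR_1^{j-1}$. From $p$-values $p_1,p_2,\ldots\in[0,1]$ it computes decisions and a wealth sequence:
\begin{align}
R_j=\ind\{p_j\le\alpha_j\}\,,\qquad W(0)=w_0\,,\qquad W(j)=W(j-1)-\varphi_j+R_j\psi_j\,.
\end{align}

\begin{definition}[\cite{AR14,JM18}]
The rule is a \emph{generalized alpha investing} rule if, at every step and for every history,
\begin{align}
\psi_j&\le\varphi_j+b_0\,,\label{eq:a}\\
\psi_j&\le\varphi_j/\alpha_j+b_0-1\qquad\text{whenever }\alpha_j>0\,,\label{eq:b}\\
\varphi_j&\le W(j-1)\,.\label{eq:c}
\end{align}
It is \emph{monotone} if every function $\alpha_j:\{0,1\}^{j-1}\to\reals_{\ge0}$ is non-decreasing.
\end{definition}

Condition~\eqref{eq:c} gives $W(j)\ge0$. Neither $\varphi_j$ nor $\psi_j$ is assumed monotone. In~\cite{JM18} it is also required that $\alpha_j=0$ when $W(j-1)=0$; we will not need this.

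\begin{example}\label{ex:AI}
Alpha investing~\cite{FS08} is the case $\alpha_j=\varphi_j/(1+\varphi_j)$, $\psi_j=\varphi_j+b_0$, in which \eqref{eq:a} and \eqref{eq:b} are equalities. If $\varphi_j=W(j-1)$, the wealth grows by $b_0$ at a rejection and drops to zero at an acceptance, so the rule is monotone. Along an unbroken run of rejections $\alpha_j\to1$, which violates both constraints of Section~\ref{sec:related} for any $\alpha<1$.
\end{example}

\section{Control of false discovery rate}

\subsection{FDR control for independent nulls}

We work under the weaker of the two independence assumptions of \cite[Theorem 3.1]{JM18}.
\begin{itemize}
\item[{\sf (I)}] The null $p$-values are mutually independent, and jointly independent of the non-null $p$-values. Each null $p$-value satisfies $\prob(p_j\le x)\le x$ for all $x\ge0$.
\end{itemize}

\begin{thm}[Javanmard and Montanari]\label{thm:FDR}
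Under {\sf (I)}, every monotone generalized alpha investing rule with $w_0+b_0\le\alpha$ satisfies $\sup_n\FDR(n)\le\alpha$.
\end{thm}

Call $g:\{0,1\}^n\to\reals_{\ge0}$ a \emph{weight} if it is non-increasing. The form of the theorem that lends itself to induction is the following.

\begin{thm}\label{thm:weight}
Under {\sf (I)}, for every monotone generalized alpha investing rule, every $n\ge 0$ and every weight $g$ on $\{0,1\}^n$,
\begin{align}\label{eq:weight}
\E\big\{\big(V(n)+W(n)\big)\,g(\bR_1^n)\big\}\le\E\big\{\big(w_0+b_0R(n)\big)\,g(\bR_1^n)\big\}\,.
\end{align}
\end{thm}

Both theorems are proved in Appendix~\ref{app:main}.

\begin{remark}
The other upper bounds of \cite[Section 3.1]{JM18} are choices of the weight. Taking $g=1/(R(n)\vee1)$ gives the refinement $\FDR(n)\le b_0\,\prob(R(n)\ge1)+w_0\,\E\{1/(R(n)\vee1)\}$. For $w_0>0$, taking $g=1/(R(n)+w_0/b_0)$ gives the bound on the smoothed FDR,
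\begin{align*}
\sFDR_{w_0/b_0}(n)\equiv\E\Big\{\frac{V(n)}{R(n)+w_0/b_0}\Big\}\le b_0\,.
\end{align*}
\end{remark}

\begin{remark}
The GAI++ rules of~\cite{RYWJ17} have $w_0\le\alpha$, and replace $b_0$ in \eqref{eq:a} and \eqref{eq:b} by $b_j=\alpha-w_0\,\ind\{R(j-1)=0\}$. Since $b_j$ is a function of $\bR_1^{j-1}$, our proof applies as it stands, with $b_n$ in place of $b_0$ at step $n$ and $\sum_{j=1}^nb_jR_j$ in place of $b_0R(n)$. As $w_0+\sum_{j=1}^nb_jR_j\le\alpha\,(R(n)\vee1)$, monotone GAI++ rules satisfy $\E\{(V(n)+W(n))/(R(n)\vee1)\}\le\alpha$. This is the bound of \cite[Theorem 1]{RYWJ17}.
\end{remark}

\begin{remark}\label{rem:mono}
Monotonicity of the rule enters in one sentence of the proof, and it cannot be dropped. Appendix~\ref{app:mono} exhibits a non-monotone alpha investing rule and independent $p$-values with $w_0+b_0=0.05$ and $\lim_n\FDR(n)>0.07$.
\end{remark}

\subsection{Comparison with the leave-one-out argument}\label{sec:comparison}

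The proofs of \cite{JM18,RYWJ17} fix a horizon $n$ and a true null $j\le n$, and proceed as follows:
$(i)$~construct a second sequence of levels and decisions, up to time $n$, from the input with $p_j=0$;
$(ii)$~show that the two runs coincide when $H_j$ is rejected;
$(iii)$~show, by induction from $j$ to $n$, that the second run always rejects whatever the first one does;
$(iv)$~use the independence of $p_j$ from the second run to obtain the super-uniformity lemma;
$(v)$~redo the supermartingale computation with the factor $1/(R(n)\vee1)$ inside the conditional expectations, using the lemma, and sum over $j$.

In Appendix~\ref{app:main} there is no second run, so $(i)$--$(iii)$ and the lemma disappear. The supermartingale computation is the plain one used for mFDR in \cite{FS08,AR14}, and a single induction takes the place of both the induction in $(iii)$ and the sum in $(v)$. All that remains of the leave-one-out idea is the inequality $g(\br,1)\le g(\br,0)$, which holds by the definition of a weight.

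\section{Discussion}

The induction uses only two properties of the process $X$: it is a supermartingale started at zero, and it can increase only at a discovery. Thus, for monotone rules and independent $p$-values, an mFDR proof based on such a function of the decisions is one inequality away from an FDR proof. For example, $X(n)=V(n)-\sum_{j\le n}\alpha_j$ has both properties, and yields \cite[Theorem 2(b)]{RYWJ17}.

Like the theorem it proves, the argument concerns a fixed horizon and monotone levels. It says nothing about non-monotone rules such as the third version of LORD in~\cite{JM18}. By Remark~\ref{rem:mono}, a guarantee at level $w_0+b_0$ for such a rule would have to use more than conditions \eqref{eq:a}--\eqref{eq:c}.

\appendix

\section{The induction (Proof of Theorem~\ref{thm:FDR} and Theorem~\ref{thm:weight})}\label{app:main}

\begin{proof}
Condition on the non-null $p$-values. They become constants and, by {\sf (I)}, the joint law of the null ones is unchanged. We may therefore assume that all the $p$-values are independent.

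Let $X(n)\equiv V(n)+W(n)-w_0-b_0R(n)$. This is a function of $\bR_1^n$, with $X(0)=0$ and increments
\begin{align*}
X_n\equiv X(n)-X(n-1)=V_n+(\psi_n-b_0)R_n-\varphi_n\,.
\end{align*}
If $H_n$ is non-null, then $V_n=0$ and $X_n\le\varphi_n(R_n-1)\le0$ by~\eqref{eq:a}. If $H_n$ is null, then $V_n=R_n$ and $X_n\le\varphi_n(R_n/\alpha_n-1)$ by~\eqref{eq:b}, while $\E\{R_n\,|\,\bR_1^{n-1}\}\le\alpha_n$. (A null tested at level $\alpha_n=0$ is almost surely accepted, and we read $0/0$ as $0$.) In both cases
\begin{align}\label{eq:super}
\E\{X_n\,|\,\bR_1^{n-1}\}\le0\,.
\end{align}

We show by induction on $n$ that $\E\{X(n)\,g(\bR_1^n)\}\le0$ for every weight $g$, which is~\eqref{eq:weight}. The case $n=0$ is trivial. For $n\ge1$ and any $x\in[0,1]$, the function
\begin{align*}
g_x(\br)\equiv g\big(\br,\ind\{x\le\alpha_n(\br)\}\big)\,,\qquad \br\in\{0,1\}^{n-1}\,,
\end{align*}
is again a weight, because $\alpha_n$ is non-decreasing. Since $g(\bR_1^n)=g_{p_n}(\bR_1^{n-1})$, we have
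\begin{align}\label{eq:key}
X(n)\,g(\bR_1^n)\;\le\;X(n-1)\,g_{p_n}(\bR_1^{n-1})\;+\;X_n\,g(\bR_1^{n-1},1)\,.
\end{align}
Indeed, this is an equality if $R_n=1$, and otherwise $X_n=-\varphi_n\le0$ and $g(\bR_1^n)\ge g(\bR_1^{n-1},1)$.

Given $p_n$, which is independent of $\bR_1^{n-1}$, the first term on the right of~\eqref{eq:key} has non-positive mean by the induction hypothesis. Given $\bR_1^{n-1}$, the second has non-positive mean by~\eqref{eq:super}. This proves Theorem~\ref{thm:weight}.

For Theorem~\ref{thm:FDR}, take $g(\bR_1^n)=1/(R(n)\vee1)$ in~\eqref{eq:weight}, and use $W(n)\ge0$ together with $w_0+b_0R(n)\le\alpha\,(R(n)\vee1)$.
\end{proof}

\section{A non-monotone rule (Proof of Remark~\ref{rem:mono})}\label{app:mono}

Let $w_0=b_0=b$ and $a=b/(1+b)$. Use alpha investing, as in Example~\ref{ex:AI}, with $\varphi_j=b$ (so $\alpha_j=a$) if $W(j-1)\ge b$ and no hypothesis of even index has been rejected so far, and with $\varphi_j=\alpha_j=0$ otherwise. Let the hypotheses of odd index be non-null with $p_j=a$, and let those of even index be null with independent uniform $p$-values.

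Until the first false discovery, each odd step is a rejection and the wealth alternates between $b$ and $2b$. That discovery therefore occurs at time $2K$, where $\prob(K=k)=a(1-a)^{k-1}$ for $k\ge1$, and almost surely nothing is rejected afterwards. For $n\ge2K$ we have $V(n)=1$ and $R(n)=K+1$, whence
\begin{align*}
\lim_{n\to\infty}\FDR(n)=\sum_{k\ge1}\frac{a(1-a)^{k-1}}{k+1}=\frac{a\,\big(\log(1/a)-1+a\big)}{(1-a)^2}\,.
\end{align*}
For $b=0.025$ we have $a=1/41$, and the limit is $0.0701\ldots$. The same logarithmic cost of stopping at an unfavorable time is known for the online Benjamini--Hochberg procedure \cite[Theorem 3.5]{FXR24}.

\end{document}
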